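\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\s}{\sigma}

\begin{document}

\title[Order-preserving braids]
{Order-preserving braids and positive specializations of the Burau representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We apply the link between the Burau representation and the $q$-deformed
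modular group to the open problem of classifying the $3$-braids that preserve a
bi-ordering of the free group. We give a complete answer. In particular, a
pseudo-Anosov $3$-braid is order-preserving if and only if its Burau matrix has a
positive eigenvalue at some $t>0$. One half of our criterion holds for any number
of strands. It shows that, with probability tending to one, a random braid either
closes up to a knot or is order-preserving.
\end{abstract}

\maketitle

\section{Introduction}

The braid group $\B_n$, with its standard generators $\s_1,\dots,\s_{n-1}$, acts on
the free group $F_n=\langle x_1,\dots,x_n\rangle$ by Artin's formulas
\begin{equation}\label{artin}
\s_i:\quad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad
x_j\mapsto x_j\quad(j\neq i,i+1).
\end{equation}
A free group has many {\it bi-orderings}, that is, total orders invariant under
left and right multiplication. A braid $\beta$ is called {\it order-preserving} if
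it preserves at least one of them. This happens exactly when
$F_n\rtimes_\beta\Z$, the group of the link formed by the closure of $\beta$ and
the braid axis, is bi-orderable. The study of these braids was begun by Kin and
Rolfsen~\cite{KR}, and its basic problem is open already for three strands:

{\it Which braids $\beta\in\B_3$ are order-preserving?}

Kin and Rolfsen settled the periodic braids and showed that pure braids are
order-preserving, while $\s_1\s_2^{-1}$ is not. Johnson, Scherich and
Turner~\cite{JST} extended the last example to the family $\s_1\s_2^{2m+1}$. Cai,
Clay and Rolfsen~\cite{CCR} proved that $\s_1^2\s_2^{-1}$, whose link complement is
the magic manifold, is order-preserving. The closest result to ours is due to
Johnson and Le~\cite{JL}: it suffices that {\it all} eigenvalues of the Burau matrix
be positive as Puiseux series. There is a similar situation for fibred knots, where
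bi-orderability holds if all roots of the Alexander polynomial are
positive~\cite{PR}, fails if none is~\cite{CR}, and is not understood in between.

The purpose of this paper is to close this gap for $3$-braids. Let
$\rho_n^t(\beta)$ be the reduced Burau matrix of $\beta\in\B_n$ at $t\in\C^*$.
Define the {\it spectral curve} $X_\beta\subset\C^*\times\C^*$ by the equation
$$
P_\beta(t,\lambda):=\det\big(\lambda\,\Id-\rho_n^t(\beta)\big)=0 .
$$
A point of $X_\beta$ is {\it positive} if both of its coordinates are positive real
numbers. Irreducible components are always taken over $\C$.

The following theorem solves the problem.

\begin{thm}\label{T1}
A braid $\beta\in\B_3$ is order-preserving if and only if every irreducible
component of $X_\beta$ contains a positive point. If $\beta$ is pseudo-Anosov, this
is equivalent to the existence of $t>0$ such that $\rho_3^t(\beta)$ has a positive
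real eigenvalue.
\end{thm}

For most braids the answer can be read off from the word. Up to conjugation and the
centre, a pseudo-Anosov $3$-braid is a word $w$ in the letters $\s_1$ and
$\s_2^{-1}$ which contains both of them. Put
$$
N(w):=\#\{\text{letters }\s_1\text{ in odd positions}\}
-\#\{\text{letters }\s_1\text{ in even positions}\}.
$$

\begin{thm}\label{T2}
Let $w$ be such a word, of length $\ell$ and exponent sum $e$.
If $\ell$ is odd, or if $|N(w)|\neq1$, then $w$ is order-preserving.
In the remaining case $w$ is order-preserving if and only if
$\tr\rho_3^t(w)\geq2t^{e/2}$ for some $t>0$, and both outcomes occur.
\end{thm}

Thus every proper power of a pseudo-Anosov $3$-braid is order-preserving, and so are
all but a fraction $O(\ell^{-1/2})$ of the words of length $\ell$.

For more strands we prove only the sufficiency of the condition.

\begin{thm}\label{T3}
Let $\beta\in\B_n$, $n\geq2$. If every irreducible component of $X_\beta$ contains a
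positive point, then $\beta$ is order-preserving.
\end{thm}

This contains the criterion of~\cite{JL}. Unlike that criterion, it allows negative
and non-real eigenvalues, and for this reason it applies to typical braids. Let
$\beta_k\in\B_n$ be a product of $k$ independent, uniformly chosen elements of
$\{1,\s_1^{\pm1},\dots,\s_{n-1}^{\pm1}\}$.

\begin{thm}\label{T4}
Fix $n\geq3$. As $k\to\infty$, the probability that $\beta_k$ is order-preserving or
closes up to a knot tends to $1$. In particular, $\beta_k$ is order-preserving with
probability at least $1-\frac1n-o(1)$.
\end{thm}

The starting point comes from Morier-Genoud, Ovsienko and Veselov~\cite{MOV}. They
observed that for $q=-t$ the Burau matrices of $\s_1$ and $\s_2^{-1}$ are the
generators $R_q,L_q$ of the $q$-deformed modular group of~\cite{MO}, and they used
the zeros of the resulting polynomials to decide which specializations are
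faithful. We use the same matrices in two ways. Their positivity at $q=1$ makes
$X_\beta$ irreducible, and then a single positive point controls all the
eigenvalues. Their behaviour for large $|q|$ can be imitated in an arbitrary
bi-ordering of $F_3$, and this gives the obstruction.

Building an ordering along the lower central series is the method of Perron and
Rolfsen~\cite{PR}; it is applied to the kernel of a map $F_n\to\Z$
in~\cite{CCR,JL}. Extracting a positive eigenvalue from a maximal convex subgroup is
the argument of~\cite{LRR,CR}; see~\cite{CGW} for obstructions of this kind in
one-relator groups.

\section{Burau matrices, the $q$-deformed modular group and convex subgroups}

This section fixes the notation and collects the properties of the spectral curve
and of ordered groups that the proofs require. Automorphisms are composed from
right to left.

\subsection{The Burau module}\label{module}

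Let $\chi:F_n\to\Z$ send every $x_i$ to $1$, and let $K=\ker\chi$. Put
$y_i=x_ix_{i+1}^{-1}$. For any fixed $j$, the elements $x_j,y_1,\dots,y_{n-1}$ form
a basis of $F_n$, so $K$ is free on the elements $x_j^my_ix_j^{-m}$, $m\in\Z$.
Hence
$$
M:=K/[K,K]
$$
is a free $\Z[t,t^{-1}]$-module with basis $y_1,\dots,y_{n-1}$, where $t$ acts as
conjugation by any $x_j$. By~\eqref{artin}, $\s_i$ acts on $M$ by
\begin{equation}\label{burau}
y_{i-1}\mapsto y_{i-1}+ty_i,\qquad y_i\mapsto-ty_i,\qquad
y_{i+1}\mapsto y_i+y_{i+1},
\end{equation}
and fixes the other basis vectors. This is the reduced Burau representation
$\rho_n$. At $t=1$ it is the action of the symmetric group on the vectors of $\Z^n$
with zero sum.

\subsection{Words in $R_q$ and $L_q$}\label{words}

For $n=3$ and $q=-t$, formula~\eqref{burau} gives the identification of~\cite{MOV}:
$$
\rho_3^t(\s_1)=R_q=\begin{pmatrix}q&1\\0&1\end{pmatrix},\qquad
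\rho_3^t(\s_2^{-1})=L_q=\begin{pmatrix}1&0\\1&q^{-1}\end{pmatrix}.
$$
The centre of $\B_3$ is generated by $z=(\s_1\s_2)^3$, and the quotient is
$\PSL(2,\Z)$. Consequently~\cite{Mur}, every $3$-braid is conjugate to $z^d\beta_0$,
where $d\in\Z$ and $\beta_0$ is one of the following:
\begin{enumerate}
\item[(i)] $(\s_1\s_2)^{\pm1}$ or $\s_1\s_2\s_1$;
\item[(ii)] $\s_1^k$ with $k\in\Z$;
\item[(iii)] a word $w$ with $A\geq1$ letters $\s_1$ and $B\geq1$ letters $\s_2^{-1}$.
\end{enumerate}
The pseudo-Anosov braids are those of type (iii).

The braid $z$ acts on $F_3$ by an inner automorphism, which preserves every
bi-ordering, and $\rho_3^t(z)=t^3\,\Id$. So neither side of the equivalence in
Theorem~\ref{T1} changes when $\beta$ is conjugated or multiplied by $z^{\pm1}$.

\subsection{Some properties of the curve $X_w$}

Let $w$ be a word of type (iii), of length $\ell=A+B$. Then
$\det\rho_3^t(w)=(-t)^{A-B}$.

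\begin{prop}[Irreducibility]\label{irr}
The curve $X_w$ is irreducible.
\end{prop}

\begin{proof}
The polynomial $P_w$ is monic and quadratic in $\lambda$, and its constant term is
a unit of $\C[t,t^{-1}]$. If it factors, its roots are therefore monomials
$c_1t^{k_1}$ and $c_2t^{k_2}$. The matrix $\rho_3^1(w)$ has finite order, so
$|c_1|=|c_2|=1$. Hence $|\tr\rho_3^{-1}(w)|\leq2$, where the superscript means
$t=-1$, that is, $q=1$. But $R_1$ and $L_1$ are entrywise at least $\Id$, and both
occur in the product, so this trace is at least $\tr R_1L_1=3$.
\end{proof}

\begin{prop}[Positive points]\label{rot}
If $\ell$ is odd or $|N(w)|\neq1$, then $X_w$ has a positive point. In particular,
this is so if $A$ or $B$ is even.
\end{prop}

\begin{proof}
If $\ell$ is odd, then $\det\rho_3^t(w)<0$ for $t>0$, and one eigenvalue is positive.

Let $\ell$ be even. Write $R,L$ for $R_{-t},L_{-t}$ and cut $w$ into consecutive
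pairs $RR$, $LL$, $RL$, $LR$. Then $N=N(w)$ is the number of pairs $RL$ minus the
number of pairs $LR$. For $t>0$ each pair has positive determinant, so it acts on
the circle $\R/\Z$ of rays in $\R^2$ preserving the orientation. Any lift of this
action to $\R$ commutes with the shift by $\frac12$. The translation number of a
lift depends continuously on the lift, and it is an integer if and only if the
circle map has a fixed point~\cite{Ghys}, that is, if and only if the matrix has a
positive eigenvalue.

At $t=1$ we have $R^2=L^2=\Id$, and $RL=(LR)^{-1}$ has order $3$. Lift $RR$ and $LL$
to the identity. Orient the circle so that $RL$ has a lift with translation number
$\frac13$, and lift $LR$ to the inverse of this lift. Extend the four lifts
continuously to $1\leq t\leq4$. Their product along $w$ is a lift of $\rho_3^t(w)$;
let $r(t)$ be its translation number. Then $r(1)=N/3$.

The matrices $RR$ and $LL$ always have positive eigenvalues, so their translation
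numbers remain $0$. The matrices $RL$ and $LR$ have determinant $1$ and trace
$1-t-t^{-1}<0$, so they never have a positive eigenvalue. Their translation numbers
thus remain in $(0,1)$ and $(-1,0)$, respectively.

Now let $t=4$, and consider the cone $\mathcal K=\{(u,v):|v|\leq2u\}$. From
$$
L(u,v)=(u,\,u-v/4),\qquad R(u,v)=-(4u-v,\,-v)
$$
we get $L\mathcal K\subset\mathcal K$ and $R\mathcal K\subset-\mathcal K$. Let
$I\subset\R$ be an interval lifting the arc of rays in $\mathcal K$. The lift of
each pair maps $I$ into $I+c$, where $c$ is an integer for $RR,LL$ and lies in
$\frac12+\Z$ for $RL,LR$. Since $c$ is then the translation number, it equals
$0,0,\frac12,-\frac12$, respectively. The lift of $w$ therefore maps $I$ into
$I+N/2$, and $r(4)=N/2$.

If $|N|\neq1$, the closed interval with ends $N/3$ and $N/2$ contains an integer. So
$r(t)\in\Z$ for some $t\in[1,4]$, which gives a positive point. The last assertion
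follows because $N\equiv A\equiv B\pmod2$ when $\ell$ is even.
\end{proof}

Both outcomes are possible when $\ell$ is even and $|N(w)|=1$.

\begin{ex}\label{exno}
Let $w=\s_1^a\s_2^{-b}$ with $a,b$ odd and positive, so that $N(w)=1$. For $t>0$,
$$
\tr\rho_3^t(w)=-t^a-t^{-b}+\frac{(1+t^a)(1+t^{-b})}{(1+t)(1+t^{-1})}.
$$
The denominator is at least $4$. The numerator is at most $2(t^a+t^{-b})$, because
$(t^a-1)(t^{-b}-1)\leq0$. So the trace is negative and the determinant is positive,
and $X_w$ has no positive point.
\end{ex}

\begin{ex}\label{exyes}
Put $U=\s_1\s_2^{-1}$ and $V=\s_2^{-1}\s_1$. Choose $t_0>0$ such that
$s:=t_0+t_0^{-1}$ equals $\frac{3+\sqrt5}2$. At $t_0$ the matrices of $U$ and $V$
have eigenvalues $e^{\pm4\pi i/5}$, hence order $5$. The matrix of $U^2\s_1^2$ has
determinant $t_0^2$ and trace
$$
t_0\big((s-1)(s^2-s-1)-s\big)=t_0s=t_0^2+1,
$$
so its eigenvalues are $t_0^2$ and $1$. The word $w=(U^2\s_1^2)^3V^5$ has even length
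and $N(w)=1$, and $(t_0,1)$ is a positive point of $X_w$.
\end{ex}

\subsection{Convex subgroups}\label{convex}

We need some standard facts about a bi-ordered group $K$; see~\cite{CRbook}. A
subgroup is {\it convex} if it contains every element lying between two of its
elements. Let $C(g)$ be the smallest convex subgroup containing $g$.
\begin{enumerate}
\item[(C1)] The convex subgroups are totally ordered by inclusion. They are permuted
by the order-preserving automorphisms of $K$.
\item[(C2)] If $C(h)\subsetneq C(g)$, then $gh$ and $hg$ have the same sign as $g$,
and $C(gh)=C(hg)=C(g)$.
\item[(C3)] If $K=C(g)\neq1$, then $K$ has a largest proper convex subgroup. It is
the kernel of a non-zero homomorphism $\pi:K\to\R$ (H\"older's theorem), and every
order-preserving automorphism of $K$ multiplies $\pi$ by a positive number.
\end{enumerate}

\section{Proof of the main theorems}

We construct the orderings first. Fix $\beta\in\B_n$. The commuting operators $t$
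and $\beta$ act on $M$, and diagonally on its tensor powers over $\Z$. An
{\it invariant ordering} is an ordering of an abelian group that is preserved by
both operators.

\begin{lem}\label{tensor}
If every irreducible component of $X_\beta$ contains a positive point, then
$M^{\otimes k}$ has an invariant ordering for every $k\geq1$.
\end{lem}

\begin{proof}
Suppose that an abelian group has a finite or infinite descending filtration by
invariant subgroups, with zero intersection, and that each successive quotient has
an invariant ordering. Then so does the group: call an element positive if its image
is positive in the first quotient where it is non-zero.

Put $\Lambda=\C[t,t^{-1}]$ and $M_\C=M\otimes_\Z\C$. Since $M^{\otimes k}$ embeds in
the $k$-th tensor power of $M_\C$ over $\C$, it is enough to order the latter.
Extend the scalars of $M_\C$ from $\Lambda$ to $\C(t)$, choose a composition series
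for the operator $\beta$, and intersect its terms with $M_\C$. We obtain a finite
invariant filtration of $M_\C$. Each quotient is a finitely generated torsion-free,
hence free, $\Lambda$-module. On it $\beta$ satisfies an equation $Q(t,\beta)=0$,
where $Q\in\Lambda[\lambda]$ is an irreducible factor of $P_\beta$, monic in
$\lambda$.

The tensor power of $M_\C$ thus has a finite invariant filtration whose quotients
have the form $W=W_1\otimes_\C\dots\otimes_\C W_k$, where each $W_i$ is one of the
quotients above, with polynomial $Q_i$. It remains to order $W$. It is a finitely
generated module over
$$
\mathcal A=\Lambda[\lambda]/(Q_1)\otimes_\C\dots\otimes_\C\Lambda[\lambda]/(Q_k).
$$
Denote by $t_i,\lambda_i$ the variables of the $i$-th factor. They are units of
$\mathcal A$, and $t,\beta$ act on $W$ as $t_1\cdots t_k$ and
$\lambda_1\cdots\lambda_k$.

The ring $\mathcal A$ is a domain, being a tensor product of domains over an
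algebraically closed field. It is integral over
$\mathcal A_0=\C[t_1^{\pm1},\dots,t_k^{\pm1}]$, so each of its non-zero elements
divides a non-zero element of $\mathcal A_0$. As $W$ is free over $\mathcal A_0$, it
follows that $W$ is torsion-free over $\mathcal A$.

Choose a positive point on each curve $Q_i=0$, and let $\mathfrak m\subset\mathcal A$
be the maximal ideal defined by these $k$ points. By Krull's theorem
\cite[Theorem 10.17]{AM}, every element of $\bigcap_j\mathfrak m^jW$ is annihilated
by an element of $1+\mathfrak m$. Hence this intersection is zero. On each quotient
$\mathfrak m^jW/\mathfrak m^{j+1}W$ the operators $t$ and $\beta$ are positive real
scalars. The lexicographic order with respect to any real basis of the quotient is
therefore invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $K=K_1\supset K_2\supset\cdots$ be the lower central series of the free group
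$K$. By the theorems of Magnus and Witt \cite[Chapter 5]{MKS}, $\bigcap_kK_k=1$, and
$K_k/K_{k+1}$ embeds in $M^{\otimes k}$ compatibly with all automorphisms of $K$.
Order these quotients by Lemma~\ref{tensor}. Declare $g\in F_n$ positive if
$\chi(g)>0$, or if $g\in K_k\setminus K_{k+1}$ for some $k$ and its class in
$K_k/K_{k+1}$ is positive.

The positive elements form a semigroup, which contains exactly one of $g,g^{-1}$ for
every $g\neq1$. Conjugation by $K$ acts trivially on the quotients, conjugation by
$x_1$ acts as $t$, and $\chi\circ\beta=\chi$. So this semigroup is invariant under
all conjugations and under $\beta$.
\end{proof}

\begin{cor}\label{cases}
A braid $\beta\in\B_n$ is order-preserving in each of the following cases.
\begin{enumerate}
\item[(a)] For some $t_0>0$, all eigenvalues of $\rho_n^{t_0}(\beta)$ are positive
real numbers.
\item[(b)] The closure of $\beta$ is not a knot, and $P_\beta$ is irreducible in
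$\Q[t,t^{-1}][\lambda]$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Every irreducible factor of $P_\beta$ is monic in $\lambda$, up to a unit, so
every component of $X_\beta$ has a point above $t_0$.

(b) The permutation of $\beta$ has at least two cycles, so $P_\beta(1,1)=0$. The
Galois group of $\overline\Q/\Q$ permutes the components of $X_\beta$ transitively
and fixes the point $(1,1)$. Hence this point lies on all of them.
\end{proof}

Case (a) covers the pure braids, for which we take $t_0=1$. It also covers the
criterion of~\cite{JL}, for which we take $t_0$ small.

We turn to the obstruction. Let $n=3$, fix a bi-ordering of $F_3$, and consider the
convex subgroups of $K$ for the induced order. By (C1) they are permuted by
conjugation in $F_3$; we write ${}^gC=gCg^{-1}$.

The {\it frame} of an automorphism $\phi$ of $F_3$ with $\phi(K)=K$ is the triple
$$
(x,a,b)=\big(\phi(x_2),\phi(y_1),\phi(y_2)\big).
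$$
By~\eqref{artin}, the frame $(x',a',b')$ of $\phi\s$ is given by
\begin{equation}\label{moves}
\begin{array}{llll}
\s=\s_1: & x'=ax, & a'=x'a^{-1}x'^{-1}, & b'=ab;\\[2pt]
\s=\s_2^{-1}: & x'=b^{-1}x, & a'=ab, & b'=x^{-1}b^{-1}x;\\[2pt]
\s=\s_1^{-1}: & x'=a'^{-1}x, & a'=x^{-1}a^{-1}x, & b'=a'^{-1}b;\\[2pt]
\s=\s_2: & x'=b'x, & a'=ab'^{-1}, & b'=xb^{-1}x^{-1}.
\end{array}
\end{equation}
The first two lines are non-commutative versions of $R_q$ and $L_q$. Let $C$ be the
larger of $C(a)$ and $C(b)$. We call the frame {\it expanding} if
$C\subsetneq{}^xC$; this plays the role of $|q|\gg1$. An expanding frame is
{\it of the first kind} if $C(b)\subsetneq C(a)$, and {\it of the second kind}
otherwise.

\begin{lem}\label{frames}
{\rm(a)} The moves $\s_1$ and $\s_2^{-1}$ take an expanding frame of the first kind
to another one. The move $\s_1$ reverses the sign of $a$, and $\s_2^{-1}$ keeps it.

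{\rm(b)} The moves $\s_1^{-1}$ and $\s_2$ take an expanding frame of the second kind
to another one. The move $\s_2$ reverses the sign of $b$, and $\s_1^{-1}$ keeps it.
\end{lem}

\begin{proof}
We have ${}^{x^{-1}}C\subsetneq C\subsetneq{}^xC$. In every line of~\eqref{moves},
$x'=gx$ with $g\in{}^xC$. Therefore
$$
{}^{x'}C={}^xC\supsetneq C .
$$
Let $C'$ be the larger of $C(a')$ and $C(b')$. We shall see that $C'$ is either $C$
or ${}^{x'}C$. In both cases $C'\subsetneq{}^{x'}C'$, so the new frame is expanding.

(a) Here $C=C(a)\supsetneq C(b)$. For the move $\s_1$, the element $a'$ is conjugate
to $a^{-1}$, so its sign is opposite to that of $a$. Moreover $C(a')={}^{x'}C$, while
$b'\in C$. For the move $\s_2^{-1}$, (C2) shows that $a'$ has the sign of $a$ and
that $C(a')=C$, while $b'\in{}^{x^{-1}}C$.

(b) Here $C=C(b)\supseteq C(a)$. For the move $\s_1^{-1}$ we have
$a'\in{}^{x^{-1}}C$. By (C2), $b'$ has the sign of $b$ and $C(b')=C$. For the move
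$\s_2$, the element $b'$ is conjugate to $b^{-1}$, and $C(b')={}^xC$. This subgroup
contains $a$, and hence $a'$.
\end{proof}

\begin{prop}\label{nec}
If a word $w$ of type {\rm(iii)} is order-preserving, then $X_w$ has a positive
point.
\end{prop}

\begin{proof}
Fix a bi-ordering preserved by $w$, and let $C$ be the larger of $C(y_1)$ and
$C(y_2)$.

Suppose first that ${}^{x_2}C=C$. Then $C$ contains all the generators
$x_2^my_ix_2^{-m}$ of $K$, so $C=K$. Let $\pi:K\to\R$ be as in (C3). Conjugation by
$x_2$ multiplies $\pi$ by some $t_0>0$, and $w$ multiplies it by some
$\lambda_0>0$. Since $\pi$ factors through $M$, the row vector
$\xi=(\pi(y_1),\pi(y_2))$ is non-zero and satisfies
$\xi\,\rho_3^{t_0}(w)=\lambda_0\xi$. So $(t_0,\lambda_0)\in X_w$.

Suppose now that ${}^{x_2}C\neq C$. If $C\subsetneq{}^{x_2}C$, the frame of
$\phi=\mathrm{id}$ is expanding. If ${}^{x_2}C\subsetneq C$, we take for $\phi$ the
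involution $x_i\mapsto x_{4-i}^{-1}$. Its frame is
$$
\big(x_2^{-1},\;x_2^{-1}y_2x_2,\;x_2^{-1}y_1x_2\big),
$$
which is expanding. Conjugation by this involution exchanges $\s_1$ and $\s_2^{-1}$.
So in both cases $w'=\phi^{-1}w\phi$ is a word with $A'$ letters $\s_1$ and $B'$
letters $\s_2^{-1}$, where $\{A',B'\}=\{A,B\}$.

Since $w$ preserves the ordering, the entries of the frames of $\phi w'=w\phi$ and
of $\phi w'^{-1}=w^{-1}\phi$ have the same signs as the entries of the frame of
$\phi$. If the frame of $\phi$ is of the first kind, apply Lemma~\ref{frames}(a)
letter by letter to $w'$. The sign of $a$ is reversed $A'$ times, so $A'$ is even.
If it is of the second kind, apply Lemma~\ref{frames}(b) to $w'^{-1}$, which shows
that $B'$ is even. In either case Proposition~\ref{rot} provides a positive point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Sufficiency is Theorem~\ref{T3}. For necessity it is enough to examine the braids
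listed in Section~\ref{words}.

The automorphism $\s_1\s_2$, followed by conjugation by $x_1^{-1}$, permutes
$x_1,x_2,x_3$ cyclically. A non-trivial automorphism of finite order preserves no
total order, so $(\s_1\s_2)^{\pm1}$ is not order-preserving. The curve of
$\s_1\s_2\s_1$ is $\lambda^2=t^3$, which is irreducible and contains $(1,1)$.

The curve of $\s_1^k$ has the components $\lambda=1$ and $\lambda=(-t)^k$, which
contain $(1,1)$ when $k$ is even. When $k$ is odd, $\s_1^k(y_1)$ is conjugate to
$y_1^{-1}$, so $\s_1^k$ is not order-preserving.

For type (iii), necessity and the last assertion of the theorem follow from
Propositions~\ref{irr} and~\ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The first assertion follows from Theorem~\ref{T1} and Proposition~\ref{rot}. If
$\ell$ is even and $t>0$, the determinant $t^e$ is positive, so there is a positive
eigenvalue exactly when the trace is at least $2t^{e/2}$.
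Examples~\ref{exno} and~\ref{exyes} give the two outcomes.
\end{proof}

The two consequences stated after Theorem~\ref{T2} are now immediate. If $m\geq2$
and $w^m$ has even length, then $N(w^m)$ equals $mN(w)$ or $0$, so it is not $\pm1$.
For even $\ell$, the number of words of length $\ell$ with $|N|=1$ is
$2\binom{\ell}{\ell/2+1}=O(2^\ell/\sqrt\ell)$.

The last proof is a sieve argument of the kind used by Chavdarov~\cite{Cha} and
Rivin~\cite{Riv}.

\begin{proof}[Proof of Theorem~\ref{T4}]
The random walk is aperiodic, so it equidistributes in every finite quotient of
$\B_n$. In particular, the closure of $\beta_k$ is a knot with probability tending to
$1/n$. Since $P_\beta$ is monic in $\lambda$, it is irreducible whenever
$P_\beta(2,\lambda)$ is. By Corollary~\ref{cases}(b), it suffices to show that
$P_{\beta_k}(2,\lambda)$ is irreducible over $\Q$ with probability tending to $1$.

Put $m=n-1$, and let $\Gamma\subset\GL(m,\Z[\frac12])$ be the Burau image of $\B_n$
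at $t=2$. We claim that $\Gamma$ is Zariski dense in $\GL(m,\C)$. By~\eqref{burau},
$\s_i$ acts as $\Id+E_{ii}$, where $E_{ij}(v)=f_j(v)y_i$ and the linear form $f_j$
takes the values $2,-3,1$ on $y_{j-1},y_j,y_{j+1}$ and vanishes on the other $y_i$.
As $\det(f_j(y_i))=\pm(2^n-1)\neq0$, the $E_{ij}$ form a basis of the space of
matrices. The eigenvalue $-2$ of $\s_i$ has infinite order, so the Lie algebra
$\mathfrak g$ of the Zariski closure contains $E_{ii}$. For $|i-j|=1$ we have
\begin{align*}
[E_{ii},E_{jj}]&=f_i(y_j)E_{ij}-f_j(y_i)E_{ji},\\
[E_{ii},[E_{ii},E_{jj}]]&=-3\big(f_i(y_j)E_{ij}+f_j(y_i)E_{ji}\big)-4E_{ii},
\end{align*}
so $E_{ij}\in\mathfrak g$. The identity $[E_{ij},E_{jl}]=-3E_{il}-f_l(y_i)E_{jj}$ then
gives all the $E_{il}$, which proves the claim.

Thus $[\Gamma,\Gamma]$ is Zariski dense in $\SL(m,\C)$. By strong
approximation~\cite{MVW}, it maps onto $\prod_{p\in S}\SL(m,\F_p)$ for every finite
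set $S$ of sufficiently large primes.

Fix $c\in\F_p^*$. The field $\F_{p^m}$ has $\frac{p^m-1}{p-1}$ elements of norm $c$,
and only $o(p^{m-1})$ of them lie in proper subfields, uniformly in $c$. The minimal
polynomial of each remaining element is shared by $m$ of them. It is the
characteristic polynomial of a single conjugacy class of $\GL(m,\F_p)$, with
centralizer of order $p^m-1$. Hence, among the matrices of determinant $c$, the
proportion with irreducible characteristic polynomial is $\frac1m+o(1)$, and is at
least $\frac1{2m}$ for large $p$.

The image of $\Gamma$ in $\prod_{p\in S}\GL(m,\F_p)$ is a union of cosets of
$\prod_{p\in S}\SL(m,\F_p)$. So the limiting probability that
$P_{\beta_k}(2,\lambda)$ is reducible modulo every $p\in S$ is at most
$(1-\frac1{2m})^{|S|}$. This is arbitrarily small when $S$ is large.
\end{proof}

\section{Discussion}

We add a few comments on the scope of the criterion.

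$\bullet$ Theorem~\ref{T1} is effective. In the only case where Theorem~\ref{T2}
requires a computation, one must test whether an explicit Laurent polynomial takes a
non-negative value on $(0,\infty)$, and Sturm's theorem does this.

$\bullet$ The positive points may be isolated. The Burau matrix of
$(\s_1\s_2^{-1})^5$ has a positive eigenvalue at $t>0$ only for $t=t_0^{\pm1}$, with
$t_0$ as in Example~\ref{exyes}, and there it is the identity. Such braids are out of
reach of criteria that treat $t$ as a transcendental element of an ordered field.
This is why Lemma~\ref{tensor} uses powers of a maximal ideal.

$\bullet$ By the main theorem of~\cite{MOV}, the specialization $\rho_3^{t_0}$ at
$t_0>0$ is unfaithful exactly when $-t_0$ is a pole of a $q$-rational. By
Corollary~\ref{cases}(a), the kernel attached to such a pole is a normal subgroup of
$\B_3$ consisting of order-preserving braids.

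$\bullet$ The proof of Theorem~\ref{T3} applies without change to any automorphism
of a finitely generated free group that preserves an epimorphism to $\Z$. It
therefore gives a sufficient condition for bi-orderability of free-by-cyclic groups
with first Betti number at least $2$. It says nothing about fibred knots. There the
eigenvalues are isolated numbers instead of branches of a curve, and the ring
$\mathcal A$ has no irreducible analogue.

For $n\geq4$ we do not know whether the condition of Theorem~\ref{T3} is necessary
for pseudo-Anosov braids; Lemma~\ref{frames} is specific to three strands.
Theorem~\ref{T4} also leaves open the braids that close up to knots. In view of
Theorem~\ref{T2} we expect these to behave like the others.

\begin{conj}
For every $n\geq3$, the random braid $\beta_k$ is order-preserving with probability
tending to $1$.
\end{conj}

\end{document}
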